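\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}[pro]{Lemma}

\begin{document}
\title[Groups with nilpotent minimal coverings]{A short proof of the solvability of groups\\ with nilpotent minimal coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a group is the union of finitely many proper nilpotent subgroups, and is not the union of any smaller number of proper subgroups. Blyth, Fumagalli and Morigi, building on work of Bryce and Serena, proved that such a group is solvable. We give a short proof of the whole result, including the almost simple case and the reduction to it. It uses the classification of finite simple groups and standard facts about these groups, but no earlier theorem on minimal coverings.
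\end{abstract}

\section{Introduction}

A finite set of proper subgroups of a group $G$ is a \emph{covering} of $G$ if every element of $G$ belongs to one of them. A covering is called \emph{minimal} when no covering has fewer members, and \emph{nilpotent} when each member is nilpotent. The study of the least size of a covering goes back to Scorza \cite{Scorza}; it was developed by Cohn \cite{Cohn} and by Tomkinson \cite{Tom}, who computed this number for finite solvable groups.

Bryce and Serena asked what the members of a minimal covering reveal about the group. In \cite{BS2001} they proved solvability when the members are abelian, and in \cite{BS2008} they proposed the following.

\medskip
\noindent{\bf Conjecture.} {\it A non-solvable group has no nilpotent minimal covering.}
\medskip

They reduced the problem to finite almost simple groups and excluded several families, including the alternating, sporadic, projective special linear and Suzuki groups. Blyth, Fumagalli and Morigi \cite{BFM} then settled the conjecture by proving the two theorems below, of which we give new proofs.

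\begin{thm}\label{main}
If $G$ is a finite almost simple group, then every minimal covering of $G$ has a member that is not nilpotent.
\end{thm}

\begin{thm}\label{solv}
A group, finite or infinite, is solvable whenever it admits a nilpotent minimal covering.
\end{thm}

Let $G$ be a counterexample to Theorem \ref{main}, with socle $S$. The proof in \cite{BFM} begins by showing that, if $S$ is of Lie type, its rank is at most two. We keep this step and replace the rest. In \cite{BFM} a counting argument reduces to $G/S$ cyclic. The case $G\ne S$ is then excluded by means of Zsigmondy primes, maximal tori, linear embeddings of the Suzuki and Ree groups, and centralizers of outer involutions. Finally the simple unitary and Ree groups are analyzed, and the remaining simple groups are quoted from \cite{BS2008}.

Here the main simplification occurs in rank one. If $U$ is a Sylow subgroup of $S$ for the defining prime $p$, a single member of the covering has to contain all elements of $S$ whose $p$-part is a non-identity element of $U$. This forces that member to be a $p$-group. The unitary and Ree groups are thereby excluded at once, together with all their extensions, and so are all outer automorphisms of order prime to $p$. The automorphisms left over, in ranks one and two, are detected by the trace or the rank of one matrix. The alternating and sporadic groups, and the reduction needed for Theorem \ref{solv}, follow from the same elementary principle (Lemma \ref{confine}).

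Coverings of groups of Lie type by nilpotent subgroups are studied from a different point of view in \cite{ABG}, where elements lying in a unique Sylow subgroup also play a role.

We write $x^M$ for the set of $M$-conjugates of $x$. The \emph{rank} of a group of Lie type is that of its BN-pair. We regard $\Alt(5)$, $\Alt(6)\cong Sp(4,2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $PSL(2,4)$, $PSL(2,9)$, $PSU(3,3)$ and $PSL(2,8)$, respectively. The Tits group ${}^2F_4(2)'$ is counted among the sporadic groups.

\section{Proofs of Theorems \ref{main} and \ref{solv}}

A proper subgroup $M$ of a group $G$ contains at most one member of a minimal covering, because two members inside $M$ could be exchanged for $M$ itself. Say that $x\in G$ is \emph{confined} to $M$ if every nilpotent subgroup of $G$ containing $x$ lies in $M$.

\begin{lem}\label{confine}
Let $\A$ be a nilpotent minimal covering of $G$, and let $x$ be confined to a proper subgroup $M$. Then exactly one member of $\A$ lies in $M$, and it contains every element confined to $M$. In particular, $\langle x^M\rangle$ is nilpotent.
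\end{lem}

\begin{proof}
Each element confined to $M$ belongs to some member of $\A$. That member lies in $M$, and there is at most one such member. All $M$-conjugates of $x$ are confined to $M$.
\end{proof}

Until Theorem \ref{main} is proved, \emph{$G$ is a finite almost simple group with socle $S$, and we assume that $G$ has a nilpotent minimal covering $\A$.}

\begin{lem}\label{tools}
Let $p$ be a prime.
\begin{enumerate}
\item[(a)] If $u$ lies in a Sylow $p$-subgroup $U$ of $S$ and in no other, then $u$ is confined to $N_G(U)$.
\item[(b)] Suppose that $S\le K\trianglelefteq G$ and that $G/K$ is a non-trivial $p$-group. Then $C_G(x)\not\le K$ for every $p'$-element $x\ne1$ of $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $A$ be a nilpotent subgroup containing $u$. Then $O_p(A)\cap S$ is a $p$-subgroup of $S$ containing $u$, so it lies in $U$. It is normal in $A$, so for $a\in A$ it also lies in $U^a$. Hence $u\in U^a$ and $U^a=U$.

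(b) Suppose that $C_G(x)\le K$. A nilpotent subgroup $A$ containing $x$ satisfies $O_p(A)\le C_G(x)\le K$ and $O_{p'}(A)\le K$. So $x$ is confined to $K$. Since $\langle x^K\rangle=S$, this contradicts Lemma \ref{confine}.
\end{proof}

We need the following standard facts. For (a) see \cite[Propositions 5.1.3 and 5.1.7]{Carter85}, and for (b) see \cite[Sections 2.5 and 2.6]{GLS3}. For (c) and (d) see \cite[II.8 and II.10]{Huppert} and \cite[XI.3 and XI.13]{HB}.

\begin{pro}\label{facts}
Let $S$ be a simple group of Lie type in characteristic $p$, let $\Omega$ be the set of its Sylow $p$-subgroups, and let $U\in\Omega$.
\begin{enumerate}
\item[(a)] Some element of $U$ (a regular unipotent element) lies in no other member of $\Omega$.
\item[(b)] The subgroups of $S$ containing $N_S(U)$ correspond, preserving inclusion, to the subsets of the set $I$ of nodes of the (twisted) Dynkin diagram. Every automorphism of $S$ is a product of inner, diagonal, field and graph automorphisms. The group $N_{\Aut(S)}(U)$ permutes these subgroups through an action on $I$, to which only graph automorphisms contribute. They occur only for untwisted groups and act as symmetries of the diagram; for types $B_2$ and $G_2$ they require $p=2$ and $p=3$, respectively.
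\item[(c)] The groups of rank one are $PSL(2,q)$ $(q\ge4)$, $PSU(3,q)$ $(q\ge3)$, ${}^2B_2(q)$ $(q\ge8)$ and ${}^2G_2(q)$ $(q\ge27)$. In these groups $U$ acts regularly on $\Omega\setminus\{U\}$ by conjugation. The centralizer of an involution in ${}^2G_2(q)$ is $2\times PSL(2,q)$.
\item[(d)] If $S$ is $PSL(2,q)$ or ${}^2B_2(q)$, the stabilizer $H$ of two points of $\Omega$ is cyclic of order $(q-1)/(2,q-1)$, and $N_S(H)$ is dihedral of order $2|H|$. All involutions of $S$ are conjugate. The group $\Out(S)$ is abelian, and it has odd order when $S={}^2B_2(q)$.
\end{enumerate}
\end{pro}

\begin{pro}\label{higher}
The socle $S$ is not a group of Lie type of rank at least two.
\end{pro}

\begin{proof}
Suppose that it is, and use the notation of Proposition \ref{facts}. Take $u\in U$ lying in no other Sylow $p$-subgroup of $S$.

If $N_G(U)$ is intransitive on $I$, it normalizes a subgroup $P$ with $N_S(U)<P<S$. Then $M=N_G(U)P$ is a proper subgroup, since $M\cap S=P$, and $u$ is confined to $M$ by Lemma \ref{tools}(a). By Lemma \ref{confine}, $\langle u^M\rangle$ is nilpotent, so it is a normal $p$-subgroup of $P$. Thus $u$ lies in every $P$-conjugate of $U$, which is impossible as $P>N_S(U)$.

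So $N_G(U)$ is transitive on $I$. A Dynkin diagram is a tree, and hence $|I|=2$. Therefore $S$ is $PSL(3,q)$, $Sp(4,2^f)$ or $G_2(3^f)$, and the products of inner, diagonal and field automorphisms lying in $G$ form a subgroup $K$ of index two. To contradict Lemma \ref{tools}(b), it suffices to find $x\ne1$ in $S$ of odd order with $C_G(x)\le K$.

Let $S=PSL(3,q)$. The map $\lambda\mapsto(1-\lambda^3)/\lambda$ from $\F_q^*$ to $\F_q$ takes the value $0$ and is not onto. Choose $a$ outside its image. Then $a\ne0$, and $t^3+at-1$ has no root in $\F_q$, so it is irreducible. Its companion matrix $X\in SL(3,q)$ therefore has order dividing the odd number $q^2+q+1$. Moreover
$$\operatorname{tr}X=0,\qquad \operatorname{tr}X^{-1}=a\ne0.$$
An element of $G\setminus K$ is induced by a map that sends $X$ to a conjugate of the inverse transpose of $X^\tau$, for some $\tau\in\Aut(\F_q)$. This matrix has trace $a^\tau\ne0$, so it is not a scalar multiple of $X$. The image $x$ of $X$ in $S$ is as required.

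Let $S=Sp(4,2^f)$ or $G_2(3^f)$, and let $x$ be an element of order $3$ in the subgroup $SL(2,p^f)$ belonging to a long root. An element of $G\setminus K$ sends $x$ to an $S$-conjugate of an element $y$ of order $3$ in the subgroup $SL(2,p^f)$ belonging to a short root. The natural module of $S$ splits under these two subgroups into irreducible summands of the following dimensions:
$$\begin{array}{c|cc}
 & \text{long root} & \text{short root}\\ \hline
Sp(4,2^f) & 2+1+1 & 2+2\\
G_2(3^f) & 2+2+1+1+1 & 3+2+2
\end{array}$$
For $p=2$, an element of order $3$ fixes no non-zero vector of a $2$-dimensional summand. For $p=3$, it has a single Jordan block on each summand. In both cases $x-1$ has rank $2$ and $y-1$ has rank $4$. So $x$ and $y$ are not conjugate in $S$, and $C_G(x)\le K$.
\end{proof}

\begin{pro}\label{rankone}
The socle $S$ is not a group of Lie type of rank one.
\end{pro}

\begin{proof}
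Suppose that it is. The group $G$ acts faithfully on $\Omega$, and the stabilizer of $U\in\Omega$ is $N_G(U)$. By Proposition \ref{facts}(c), a non-identity element of $U$ lies in no other member of $\Omega$. By Lemma \ref{tools}(a) it is confined to $N_G(U)$, and hence so is every element of which it is a power. Lemma \ref{confine} now gives a member $A_U\le N_G(U)$ of $\A$ such that
\begin{equation}\label{star}
\text{$A_U$ contains every element of $S$ whose $p$-part lies in $U\setminus\{1\}$.}
\end{equation}
In particular $U\le A_U$, so $O_{p'}(A_U)\le C_G(U)$. But $C_G(U)$ commutes with a regular group on $\Omega\setminus\{U\}$, so it acts semiregularly on this set, which has $|U|$ points. Thus $C_G(U)$ is a $p$-group, and therefore \emph{$A_U$ is a $p$-group}. It follows that $A_U\cap S=U$, so the members $A_U$ are distinct.

By \eqref{star}, every element of $S$ of order divisible by $p$ is a $p$-element. This fails in ${}^2G_2(q)$, which has elements of order $6$. It also fails in $PSU(3,q)$: with respect to an antidiagonal form, the non-scalar matrix $\operatorname{diag}(\lambda,\lambda^{-2},\lambda)$, with $\lambda$ of order $q+1$, commutes with the upper triangular unitary transvections. So $S$ is $PSL(2,q)$ or ${}^2B_2(q)$.

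Next we show that $G=S$. Since $G/S$ is abelian, the preimage of its Sylow $p$-subgroup contains all the $A_U$, and so it cannot be proper. Thus $G/S$ is a $p$-group, which gives $G=S$ in the Suzuki case. If $S=PSL(2,q)$, it gives $G\cap PGL(2,q)=S$. Suppose here that $G\ne S$, so that $q\ne p$. Take $X\in SL(2,q)$ whose trace $a$ generates $\F_q^*$. As $a\ne\pm2$, its image $x\in S$ is a non-identity $p'$-element. If an element of $G\setminus S$ centralized $x$, then comparing traces would give $a^\tau=\pm a$ for some $1\ne\tau\in\Aut(\F_q)$. Then $a^2$ would lie in a proper subfield, whereas the multiplicative group of a proper subfield has index at least $3$ in $\F_q^*=\langle a\rangle$. So $C_G(x)\le S$, contrary to Lemma \ref{tools}(b).

Finally, let $H\ne1$ be as in Proposition \ref{facts}(d), and let $A\in\A$ contain a generator of $H$. Since $A$ is not a $p$-group, it is none of the $A_U$. We claim that every element of $A$ fixes a point of $\Omega$. This is clear if $A=H$. Otherwise $N_A(H)>H$, because $A$ is nilpotent, so $A$ contains the dihedral group $D=N_S(H)$. Then $D$ is nilpotent, so it is a $2$-group. Hence $S=PSL(2,q)$ with $q\equiv1\pmod4$, and $|S:D|=q(q+1)/2$ is odd. Also $O_{2'}(A)\le C_S(H)\le D$, so $A=D$. Each element of $D\setminus H$ is an involution, hence conjugate to the involution of $H$. This proves the claim.

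Now enlarge each $A_U$ to $N_S(U)$ and discard $A$. The result is a covering with fewer members than $\A$, a contradiction.
\end{proof}

\begin{pro}\label{rest}
The socle $S$ is neither an alternating group of degree at least $7$ nor a sporadic group.
\end{pro}

\begin{proof}
It suffices to find a non-abelian simple subgroup $L<S$ and an element $x\in L$ of prime order $r$ such that
$$r^2\nmid|G|\qquad\text{and}\qquad C_G(x)\le N_G(L).$$
Indeed, $\langle x\rangle$ is then a Sylow subgroup of any nilpotent subgroup containing $x$, and so is central in it. Thus $x$ is confined to the proper subgroup $M=N_G(L)$. But $\langle x^M\rangle=L$, contrary to Lemma \ref{confine}.

If $S=\Alt(n)$ with $n\ge7$, Bertrand's postulate gives a prime $r\ge5$ with $n/2<r<n$. Take an $r$-cycle $x$, and let $L$ be the alternating group on its support.

If $S$ is sporadic, take $r$ and $L$ from Table A, and any $x\in L$ of order $r$. The facts we use are read from the Atlas \cite{Atlas}. In each case $r^2\nmid|G|$, and $C_G(x)=\langle x\rangle$ unless $G$ is $J_2.2$, $McL.2$, $Fi_{24}'.2$ or the Monster $\mathbb M$. In these four groups $|C_G(x)|$ is $2r$, $2r$, $2r$ and $6r$, respectively, and we choose $L$ inside the second factor of a subgroup
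$$2\times PGL(2,7),\qquad 2\times M_{11},\qquad 2\times Fi_{23},\qquad \Sym(3)\times Th.$$
By orders, $C_G(x)$ is the product of the first factor and $\langle x\rangle$, so it normalizes $L$.
\end{proof}

\begin{center}
Table A\\[3pt]
\begin{tabular}{|l|c|l|}
\hline
$S$ & $r$ & $L$\\
\hline
$J_2$ & $7$ & $PSL(2,7)$\\
$M_{11},\ M_{12},\ M_{22},\ M_{23},\ J_1,\ HS,\ McL$ & $11$ & $PSL(2,11)$\\
$Suz,\ Fi_{22},\ {}^2F_4(2)'$ & $13$ & $PSL(2,25)$\\
$He$ & $17$ & $Sp(4,4)$\\
$J_3$ & $19$ & $PSL(2,19)$\\
$HN,\ Th$ & $19$ & $PSU(3,8)$\\
$M_{24},\ Co_1,\ J_4,\ Fi_{23},\ Fi_{24}'$ & $23$ & $PSL(2,23)$\\
$Co_2,\ Co_3$ & $23$ & $M_{23}$\\
$Ru$ & $29$ & $PSL(2,29)$\\
$O'N$ & $31$ & $PSL(2,31)$\\
$Ly$ & $31$ & $G_2(5)$\\
$\mathbb B,\ \mathbb M$ & $31$ & $Th$\\
\hline
\end{tabular}
\end{center}
\medskip

By the classification of finite simple groups, Propositions \ref{higher}, \ref{rankone} and \ref{rest} leave no possibility for $S$. This proves Theorem \ref{main}.

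\begin{proof}[Proof of Theorem \ref{solv}]
Let $\A$ be a nilpotent minimal covering of a group $G$, and let $N\trianglelefteq G$. If $AN=G$ for some $A\in\A$, then $G/N$ is nilpotent. Otherwise the images of the members form a nilpotent covering of $G/N$, which is minimal because coverings of $G/N$ lift to $G$.

Suppose that $G$ is not solvable. By Neumann's lemma \cite{Neumann}, whenever a group is a union of finitely many subgroups, one of them has finite index. Factoring out the core of a member of finite index, which is nilpotent, we obtain a finite counterexample. Let $G$ be one of least order. Its proper quotients are solvable, so it has a unique minimal normal subgroup $N=S_1\times\dots\times S_k$, where the $S_i$ are isomorphic non-abelian simple groups and $C_G(N)=1$. By Theorem \ref{main}, $k\ge2$, so $M=N_G(S_1)$ is proper.

Choose distinct primes $r$ and $s$ dividing $|S_1|$. Let $a\in S_1$ have order $r$, let $b=b_2\cdots b_k$ with each $b_i\in S_i$ of order $s$, and put $x=ab$. The factor $S_1$ is the only one in which $a$ has a non-trivial component, and the only one in which $b$ has a trivial component. Hence $C_G(a)$ and $C_G(b)$ lie in $M$. A nilpotent subgroup $A$ containing $x$ satisfies $O_{r'}(A)\le C_G(a)$ and $O_r(A)\le C_G(b)$, so $x$ is confined to $M$. But $\langle x^M\rangle=N$ is not nilpotent, contrary to Lemma \ref{confine}.
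\end{proof}

\section{Acknowledgments}
Several ideas above come from \cite{BFM}. These are the opening observation of Section 2, Lemma \ref{tools}(a), and the use of regular unipotent elements to bound the rank (Lemma 2 and Proposition 3 there). Lemma \ref{tools}(b) is the argument of their Proposition 6, and exchanging members for Borel subgroups is a device from their Proposition 7. Lemma \ref{confine} isolates a step that recurs in their proofs. The reduction to almost simple groups, and the results for the simple alternating, sporadic and Suzuki groups and for $PSL(2,q)$, are due to Bryce and Serena \cite{BS2008}. They are proved here so that the account is complete, and no priority is claimed for those arguments.

\end{document}
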